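\documentclass[a4paper,oneside,11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ebr}{ebr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\begin{document}

\title{The continuous Zauner conjecture fails in dimension 4 and holds in dimension 8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pandey, Paulsen, Prakash and Rahaman conjectured that the depolarizing channel
$\Phi_t(X)=tX+(1-t)\tr(X)\frac1d I$ has entanglement breaking rank $d^2$ for all
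$t\in[0,\frac1{d+1}]$, and verified this for $d=2,3$. Yakymenko showed that for $t\neq0$ this
equality amounts to the existence of a pair of mutually unbiased frames.

We prove that the conjecture is false: for $d=4$ the rank is at least $17$ for all
$t<\frac15$ close enough to $\frac15$. The proof combines an obstruction, valid in every
dimension, with the recent theorem of X.~Li that the SIC in dimension $4$ is unique.

In the other direction, from any real Hadamard matrix of order $d\ge8$ we construct explicit
mutually unbiased frames for all $0<t\le 4/(d-2)^2$. For $d=8$ this is the whole interval,
which proves the conjecture in that dimension.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

Unit vectors $\{|x_i\ra\}_{i=1}^{n}$ in $\CC^d$ form a \textit{tight frame} if the projectors
$|x_i\ra\la x_i|$ add up to $\frac nd I_d$. The frame is \textit{informationally complete} if
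these projectors span $\CC^{d\times d}$. A \textit{SIC} is a set of $d^2$ unit vectors with
\begin{equation}
|\la x_i|x_j\ra|^2=\frac1{d+1},\qquad i\ne j,
\end{equation}
and it has both properties \cite{Renes}. Zauner's conjecture \cite{Zauner} predicts a SIC in
every dimension.

Pandey, Paulsen, Prakash and Rahaman \cite{PPPR} related this problem to the channels
\begin{equation}
\Phi_t(X)=tX+(1-t)\tr(X)\frac1d I_d,\qquad -\frac1{d^2-1}\le t\le\frac1{d+1}.
\end{equation}
They showed that $\CC^d$ contains a SIC exactly when the entanglement breaking rank
$\ebr(\Phi_{\frac1{d+1}})$ equals $d^2$ (Section~\ref{sec:ebr} recalls the definitions). They
conjectured that $\ebr(\Phi_t)=d^2$ on the whole interval $[0,\frac1{d+1}]$ and, more strongly,
that minimal decompositions can be chosen continuously in $t$. They proved both forms for
$d=2,3$. As in \cite{Yak}, we call this the \textit{PPPR conjecture}, or the continuous Zauner
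conjecture.

Yakymenko \cite{Yak} proved that for $t\ne0$ one has $\ebr(\Phi_t)=d^2$ if and only if there is
a pair of \textit{mutually unbiased frames} (a \textit{MUF}) with parameter $t$. That criterion
leaves open whether MUFs exist, and the numerical searches reported in \cite{Yak} found none in
dimensions $4$ and $5$ apart from SICs. Upper bounds on $\ebr(\Phi_{\frac1{d+1}})$ are collected
in \cite{IKM}, and decompositions of the corresponding states that allow mixed factors are
studied in \cite{GA,YLQ}. To our knowledge, the equality $\ebr(\Phi_t)=d^2$ had not been decided
for any $d\ge4$ and any $0<t<\frac1{d+1}$.

We show that both answers occur. In Section~\ref{sec:had} we prove that
\begin{equation}
\ebr(\Phi_t)=d^2\quad\text{for}\quad 0\le t\le\frac4{(d-2)^2}
\end{equation}
whenever $d\ge8$ is the order of a real Hadamard matrix (Theorem~\ref{th:had}). This gives MUFs
in infinitely many dimensions, and it proves the strong form of the PPPR conjecture for $d=8$.
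Our vectors have the form that Jedwab and Wiebe \cite{JW} introduced to construct SICs in
dimensions $2$, $3$ and $8$. The new step is to pair two such frames with different parameters.

In Section~\ref{sec:end} we prove that the PPPR conjecture is false, even in its weak form.
Namely, there is $\epsilon>0$ such that
\begin{equation}
\ebr(\Phi_t)\ge17\quad\text{for}\quad d=4,\quad \tfrac15-\epsilon<t<\tfrac15
\end{equation}
(Theorem~\ref{th:four}). We derive further identities for MUFs and use them to find a condition,
in any dimension, on a SIC that is a limit of MUFs with $t<\frac1{d+1}$. We then check by hand
that the known SIC in $\CC^4$ violates this condition. By a recent computer-assisted theorem of
Li \cite{Li}, there is no other SIC in $\CC^4$.

\section{Entanglement breaking maps and frames}
\label{sec:ebr}

Let $|\beta\ra=\frac1{\sqrt d}\sum_{a=0}^{d-1}|a\ra|a\ra$, and let $U$ be the swap operator on
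$\CC^d\otimes\CC^d$. A quantum channel $\Phi$ is \textit{entanglement breaking} if its Choi
matrix $(\mathcal I\otimes\Phi)(|\beta\ra\la\beta|)$ is a convex combination of pure product
states. The least number of terms in such a combination is $\ebr(\Phi)$. This number does not
change if the Choi matrix is partially transposed.

The Choi matrix of $\Phi_t$ and its partial transpose are
\[
t|\beta\ra\la\beta|+\frac{1-t}{d^2}I_{d^2}
\qquad\text{and}\qquad
\frac td U+\frac{1-t}{d^2}I_{d^2}.
\]
For each $t\in[-\frac1{d^2-1},\frac1{d+1}]$ at least one of them is invertible, so
$\ebr(\Phi_t)\ge d^2$. Equality holds if there are unit vectors $|x_i\ra,|y_i\ra$ with
\begin{equation}\label{eq:main}
\sum_{i=1}^{d^2}|x_i\ra\la x_i|\otimes|y_i\ra\la y_i|=dt\,U+(1-t)I_{d^2}.
\end{equation}
Equivalently, $\Phi_t(X)=\frac1d\sum_i\la y_i|X|y_i\ra\,|x_i\ra\la x_i|$ for all $X$. The strong
form of the PPPR conjecture asks for a solution of \eqref{eq:main} that depends continuously on
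$t\in[0,\frac1{d+1}]$.

We use the following result.

\begin{theorem}[{\cite[Theorem 1]{Yak}}]\label{th:yak}
Let $t\in[-\frac1{d^2-1},\frac1{d+1}]\setminus\{0\}$. If $\ebr(\Phi_t)=d^2$, then
\eqref{eq:main} has a solution in unit vectors. In any such solution both frames are tight and
informationally complete, and the phases can be chosen so that for all $i\neq j$
\begin{equation}\label{eq:muf}
|\la x_i|y_j\ra|^2=\frac{1-t}d,\qquad
\la x_i|y_i\ra=s:=\sqrt{\frac{t(d^2-1)+1}d},\qquad
\la x_j|x_i\ra\la y_i|y_j\ra=t .
\end{equation}
\end{theorem}

By a MUF we mean a solution of \eqref{eq:main} with $t\ne0$ and with the phases chosen in this
way. Multiplying $|x_i\ra$ and $|y_i\ra$ by a common phase preserves \eqref{eq:muf}, so only the
phases of the $|y_i\ra$ need to be adjusted.

To construct solutions, it is enough to check the last relation in \eqref{eq:muf} and one sum.

\begin{lemma}\label{lem:crit}
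Let $-\frac1{d^2-1}<t<1$, and let $\{|x_i\ra\}_{i=1}^{d^2}$, $\{|y_i\ra\}_{i=1}^{d^2}$ be unit
vectors in $\CC^d$. Suppose that $\la x_j|x_i\ra\la y_i|y_j\ra=t$ for all $i\ne j$ and that
$\sum_i|y_i\ra\la x_i|$ is a multiple of $I_d$. Then \eqref{eq:main} holds.
\end{lemma}

\begin{proof}
Let $W$ be the square matrix with columns $|\bar x_i\ra|y_i\ra$, where the bar denotes complex
conjugation, and let $\mathbf 1$ be the all-ones vector. By the first assumption
$W^\dag W=(1-t)I+t\mathbf 1\mathbf 1^\dag$, which is invertible. Hence $WW^\dag$ has the
eigenvalue $1-t+td^2$ on the nonzero vector $W\mathbf 1$, and the eigenvalue $1-t$ on its
orthogonal complement. By the second assumption,
\[
W\mathbf 1=\sum_{a=0}^{d-1}|a\ra\otimes\Big(\sum_i|y_i\ra\la x_i|\Big)|a\ra
\]
is a multiple of $|\beta\ra$. Therefore $WW^\dag=td^2|\beta\ra\la\beta|+(1-t)I$. Transposing the
first tensor factor gives \eqref{eq:main}.
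\end{proof}

\section{Mutually unbiased frames from Hadamard matrices}
\label{sec:had}

A \textit{Hadamard matrix} of order $d$ is a $d\times d$ matrix $(h_{ab})$ with entries of
modulus $1$ and pairwise orthogonal columns $|h_b\ra$. Following \cite{JW}, we rescale one
coordinate of one column: for $u\in\CC$ put
\begin{equation}\label{eq:xi}
|\xi_{ab}(u)\ra=|h_b\ra+u\,h_{ab}|a\ra,\qquad a,b\in\{0,\dots,d-1\}.
\end{equation}

\begin{theorem}\label{th:had}
Suppose that there is a real Hadamard matrix of order $d\ge8$. Then \eqref{eq:main} has a
solution in unit vectors that depends continuously on $t\in[0,\frac4{(d-2)^2}]$. In particular,
$\ebr(\Phi_t)=d^2$ on this interval.
\end{theorem}

\begin{proof}
We take for $|x_{ab}\ra$ and $|y_{ab}\ra$ the normalizations of $|\xi_{ab}(u)\ra$ and
$|\xi_{ab}(v)\ra$ for suitable $u,v$, and apply Lemma~\ref{lem:crit}.

For any Hadamard matrix, real or not, we have $\sum_b|h_b\ra\la h_b|=dI_d$ and
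$\sum_ah_{ab}|a\ra=|h_b\ra$. Hence
\begin{equation}\label{eq:scalar}
\sum_{a,b}|\xi_{ab}(v)\ra\la\xi_{ab}(u)|=d\,(d+v+\bar u+v\bar u)\,I_d .
\end{equation}
With $\sigma=\bar h_{ab}h_{ab'}$ and $\sigma'=\bar h_{a'b}h_{a'b'}$ we also have
\begin{equation}\label{eq:gram}
\la\xi_{ab}(u)|\xi_{a'b'}(u)\ra=
\begin{cases}
d+|u|^2+2\re u,& a=a',\ b=b',\\
\sigma\,(|u|^2+2\re u),& a=a',\ b\ne b',\\
d+2\re u,& a\ne a',\ b=b',\\
\bar u\sigma+u\sigma',& a\ne a',\ b\ne b'.
\end{cases}
\end{equation}
The norms do not depend on $(a,b)$, so \eqref{eq:scalar} gives the second assumption of
Lemma~\ref{lem:crit}.

For a real matrix $\sigma,\sigma'\in\{\pm1\}$. Thus for $(a,b)\ne(a',b')$ the product
\[
\la\xi_{a'b'}(u)|\xi_{ab}(u)\ra\,\la\xi_{ab}(v)|\xi_{a'b'}(v)\ra
\]
is one of the four numbers
\begin{equation}\label{eq:four}
\begin{gathered}
(|u|^2+2\re u)(|v|^2+2\re v),\qquad (d+2\re u)(d+2\re v),\\
4\re u\re v,\qquad 4\im u\im v .
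\end{gathered}
\end{equation}
We now give a curve of pairs $(u,v)$ on which these four numbers coincide.

For $m\in[0,2]$ put $m'=\frac d2-m$ and $p=mm'$. As $m$ runs over $[0,2]$, the number $p$
increases strictly from $0$ to $d-4\ge\frac d2$. Let $m_*$ be the point where $p=\frac d2$. Then
$m_*=2$ if $d=8$, and $m_*<2$ if $d>8$. From now on $m\in[0,m_*]$. Put
\[
\lambda=1\quad\text{if } d=8,\qquad\qquad \lambda=\frac{2-m}{m'-2}\quad\text{if } d>8 .
\]
In both cases $\lambda$ is a positive continuous function of $m$, and $\lambda(m'-2)=2-m$.
Define
\begin{equation}\label{eq:uv}
u=-m+\ii\sqrt{p\lambda},\qquad v=-m'+\ii\sqrt{p/\lambda}.
\end{equation}
Then $d+2\re u=2m'$, $d+2\re v=2m$, and
\[
|u|^2+2\re u=m(m-2+m'\lambda)=2m\lambda,\qquad
|v|^2+2\re v=m'\Big(m'-2+\frac m\lambda\Big)=\frac{2m'}\lambda .
\]
So all four numbers in \eqref{eq:four} equal $4p$. After normalization, the first assumption of
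Lemma~\ref{lem:crit} holds with
\begin{equation}\label{eq:t}
t=\frac{4p}{(d+2m\lambda)(d+2m'/\lambda)} .
\end{equation}

It remains to find the range of this continuous function of $m$. It vanishes at $m=0$. For $m>0$
we use $d=2m+2m'$ to write
\[
\frac1t=1+\frac d{4p}\Big(d+2m\lambda+\frac{2m'}\lambda\Big)
=1+\frac d{2p}\,(1+\lambda)\Big(m+\frac{m'}\lambda\Big).
\]
If $d=8$, this is $1+32/p$, which decreases strictly to $9$ on $0<p\le4$. If $d>8$, then
\[
1+\lambda=\frac{m'-m}{m'-2},\qquad
m+\frac{m'}\lambda=\frac{(m'-m)(d-4)}{2(2-m)} .
\]
Since $(m'-m)^2=\frac{d^2}4-4p$ and $(m'-2)(2-m)=d-4-p$, we get
\[
\frac1t=1+\frac{d(d-4)(d^2-16p)}{16\,p\,(d-4-p)}
=1+\frac d{16}\Big(\frac{d^2}p+\frac{(d-8)^2}{d-4-p}\Big).
\]
For $0<p<\frac d2$ the derivative in $p$ is negative, because
$\frac dp>2>\frac{d-8}{d-4-p}>0$. The value at $p=\frac d2$ is
$1+\frac{d(d-4)}4=\frac{(d-2)^2}4$.

In both cases $m\mapsto t$ is therefore a homeomorphism of $[0,m_*]$ onto
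$[0,\frac4{(d-2)^2}]$, and Lemma~\ref{lem:crit} completes the proof.
\end{proof}

For $d=8$ we have $\frac4{(d-2)^2}=\frac19=\frac1{d+1}$, which gives the following.

\begin{corollary}\label{cor:eight}
The PPPR conjecture holds in dimension $8$, in its strong form.
\end{corollary}

In this dimension $p=32t/(1-t)$, and \eqref{eq:uv} becomes
\[
u,v=-2\pm2\sqrt{\frac{1-9t}{1-t}}+4\ii\sqrt{\frac{2t}{1-t}},\qquad 0\le t\le\frac19 .
\]
At $t=\frac19$ we get $1+u=1+v=-1+2\ii$. Both frames then become the SIC of
\cite{JW}, which is equivalent to Hoggar's lines \cite{Hoggar}.

Restricting to a subspace gives a bound in every dimension.

\begin{corollary}\label{cor:all}
Let $D\ge\max(d,8)$ be the order of a real Hadamard matrix. Then in dimension $d$
\[
d^2\le\ebr(\Phi_t)\le D^2\qquad\text{for}\qquad 0\le t\le\frac4{d(D-4)+4}.
\]
As $d\to\infty$, one can take $D=(1+o(1))d$.
\end{corollary}

\begin{proof}
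Take the solution of \eqref{eq:main} in $\CC^D$ with parameter $\tau$, and project all its
vectors onto $\CC^d$. This writes the operator $D\tau U+(1-\tau)I$ on $\CC^d\otimes\CC^d$ as a
sum of at most $D^2$ positive multiples of pure product states. The operator is proportional to
$dtU+(1-t)I$ when $\frac{dt}{1-t}=\frac{D\tau}{1-\tau}$. The right side takes every value in
$[0,\frac4{D-4}]$, which gives the stated range of $t$. Finally, $q+1$ is the order of a real
Hadamard matrix for every prime $q\equiv3\pmod4$ \cite{Paley}. The last claim therefore follows
from the prime number theorem for arithmetic progressions.
\end{proof}

The same vectors also cover negative $t$ in dimension $3$, where \cite{Yak} expected the rank to
be $9$. For the Fourier matrix of order $3$ we have $|\sigma+\sigma'|=1$ in the last line of
\eqref{eq:gram}. Take $u=\alpha-2$ and $v=\alpha^{-1}-2$ with $\alpha\ge1$, and put
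$w=\alpha+\alpha^{-1}$. The products that replace \eqref{eq:four} are $uv(u+2)(v+2)$,
$(3+2u)(3+2v)$ and $uv$, and each equals $5-2w$. After normalization
$t=(5-2w)/(3w^2-8w+8)$, which decreases from $\frac14$ to $-\frac18$ on $2\le w\le4$.
Lemma~\ref{lem:crit} gives \eqref{eq:main} for $w<4$, and continuity gives it for $w=4$.

\section{The case where $t$ is close to $\frac1{d+1}$}
\label{sec:end}

In this section we disprove the conjecture.

\begin{theorem}\label{th:four}
Let $d=4$. There is $\epsilon>0$ such that $\ebr(\Phi_t)\ge17$ for all
$t\in(\frac15-\epsilon,\frac15)$.
\end{theorem}

As $t\to\frac1{d+1}$, the two frames of a MUF merge into a SIC. The directions along which they
merge impose a condition on that SIC.

\begin{proposition}\label{prop:limit}
Let $d\ge2$. Suppose that $\{|x_i^{(n)}\ra\},\{|y_i^{(n)}\ra\}$ are MUFs in $\CC^d$ with
parameters $0<t_n<\frac1{d+1}$, that $t_n\to\frac1{d+1}$, and that
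$|x_i^{(n)}\ra\to|x_i\ra$ for every $i$. Then $\{|x_i\ra\}$ is a SIC. Moreover, for every $k$
there are a nonzero vector $|z\ra$ orthogonal to $|x_k\ra$ and a homogeneous quadratic polynomial
$Q\in\CC[w_0,\dots,w_{d-1}]$ such that
\begin{equation}\label{eq:obstr}
\la x_k|x_j\ra^3\,\la x_j|z\ra=Q(x_j)\qquad\text{for all } j .
\end{equation}
\end{proposition}

The proof uses two identities that hold for all linear combinations of the two frames of a MUF.

\begin{lemma}\label{lem:exch}
Let $\{|x_i\ra\},\{|y_i\ra\}$ be a MUF with $0<t<\frac1{d+1}$, and put
\[
R_{ij}=\frac1d\cdot\frac{\la x_i|x_j\ra}{\la x_j|x_i\ra}.
\]
Let $|z_i\ra=\mu|x_i\ra+\nu|y_i\ra$, where $\mu,\nu\in\CC$ do not depend on $i$. Then
\begin{align}
\la x_i|z_j\ra\la x_j|x_i\ra&=\la x_j|z_i\ra\la x_i|x_j\ra
&&\text{for all } i,j,\label{eq:sym}\\
\sum_jR_{ji}\,|x_j\ra|z_j\ra&=|z_i\ra|x_i\ra
&&\text{for all } i.\label{eq:exch}
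\end{align}
\end{lemma}

\begin{proof}
All inner products in \eqref{eq:muf} are nonzero, so $R$ is well defined. By linearity it is
enough to treat $z=y$ and $z=x$.

Let $T$ be the square matrix with columns $|x_i\ra|y_i\ra$. By \eqref{eq:main} we have
$TT^\dag=dtU+(1-t)I$. Its eigenvalues $1-t\pm dt$ are positive, so $T$ is invertible. Put
$\tilde R=T^{-1}UT$. Then $\tilde R^2=I$ and
\begin{align}
T^\dag T&=T^{-1}(TT^\dag)T=dt\,\tilde R+(1-t)I,\label{eq:TT}\\
T^\dag UT&=T^\dag T\tilde R=dt\,I+(1-t)\tilde R.\label{eq:TUT}
\end{align}
The diagonal of \eqref{eq:TT} gives $\tilde R_{ii}=\frac1d$. For $i\ne j$, equations
\eqref{eq:TT}, \eqref{eq:TUT} and \eqref{eq:muf} give
\begin{align*}
dt\,\tilde R_{ij}&=\la x_i|x_j\ra\la y_i|y_j\ra=t\,\frac{\la x_i|x_j\ra}{\la x_j|x_i\ra},\\
(1-t)\tilde R_{ij}&=\la x_i|y_j\ra\la y_i|x_j\ra
=\frac{1-t}d\cdot\frac{\la x_i|y_j\ra}{\la x_j|y_i\ra}.
\end{align*}
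The first line shows that $\tilde R=R$. Comparing the two lines proves \eqref{eq:sym} for $z=y$,
and for $z=x$ it is trivial. The equality $TR=UT$ is \eqref{eq:exch} for $z=y$.

It remains to prove \eqref{eq:exch} for $z=x$. This says that $SR=S$, where $S$ is the matrix
with columns $|x_i\ra|x_i\ra$. Multiplying \eqref{eq:main} by $U$ on the right gives
\[
\sum_j|x_j\ra\la y_j|\otimes|y_j\ra\la x_j|=dt\,I+(1-t)U .
\]
Tracing out the second factor, we get $s\sum_j|x_j\ra\la y_j|=ds^2I_d$, so
$\sum_j|x_j\ra\la y_j|=ds\,I_d$. Now put
\[
M=ST^\dag=\sum_j|x_j\ra\la x_j|\otimes|x_j\ra\la y_j|,\qquad \rho_k=|y_k\ra\la y_k| .
\]
Since $|\la x_j|y_k\ra|^2=dt\,\delta_{jk}+\frac{1-t}d$, for $k\ne l$ we have
\[
\tr\big(M(\rho_k\otimes\rho_l)\big)
=dt\,\la y_l|x_k\ra\la y_k|y_l\ra+(1-t)s
=\frac{t^2(1-t)}{\la x_k|y_l\ra\la x_l|x_k\ra}+(1-t)s .
\]
By \eqref{eq:sym} this is symmetric in $k$ and $l$. The matrices $\rho_k\otimes\rho_l$, for all
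$k$ and $l$, span the whole matrix space by informational completeness. Hence $M=UMU$. Also
$UM=M$, so $M=MU$.

By \eqref{eq:TT} the matrix $R$ is Hermitian, so the adjoint of $UT=TR$ is
$T^\dag U=RT^\dag$. Thus $ST^\dag=ST^\dag U=SRT^\dag$, and $S=SR$ because $T$ is invertible.
\end{proof}

In particular, $dR$ is a Hermitian complex Hadamard matrix of order $d^2$. For a SIC this matrix
of squared overlap phases is known from \cite{ABFG}.

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
The numbers $s_n=\la x_i^{(n)}|y_i^{(n)}\ra$ are less than $1$ and tend to $1$. Hence
$|y_i^{(n)}\ra\to|x_i\ra$, and the first relation in \eqref{eq:muf} shows that $\{|x_i\ra\}$ is a
SIC. The vector
\[
|z_i^{(n)}\ra=\frac{|y_i^{(n)}\ra-s_n|x_i^{(n)}\ra}{\sqrt{1-s_n^2}}
\]
has norm $1$ and is orthogonal to $|x_i^{(n)}\ra$. After passing to a subsequence, for each $i$
it converges to a unit vector $|z_i\ra$ orthogonal to $|x_i\ra$. The overlaps of a SIC are
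nonzero, so \eqref{eq:sym} and \eqref{eq:exch} pass to the limit. In the limit
$1/\la x_j|x_i\ra=(d+1)\la x_i|x_j\ra$ for $i\ne j$, and therefore
\begin{equation}\label{eq:Rsic}
R_{ji}=\frac{d+1}d\,\la x_j|x_i\ra^2-\delta_{ij}.
\end{equation}

Fix $k$ and put $F_j=\la x_k|x_j\ra\la x_k|z_j\ra$. Then
\[
F_j=(d+1)\,\la x_k|x_j\ra^3\la x_j|z_k\ra .
\]
For $j\ne k$ this follows from \eqref{eq:sym}, and for $j=k$ both sides vanish. Applying
$\la x_k|\la x_k|$ to \eqref{eq:exch} gives $\sum_jR_{ji}F_j=F_i$. By \eqref{eq:Rsic} this means
\[
2F_i=\frac{d+1}d\sum_jF_j\,\la x_j|x_i\ra^2 .
\]
So \eqref{eq:obstr} holds with $|z\ra=|z_k\ra$ and
$Q(w)=\frac1{2d}\sum_jF_j\la x_j|w\ra^2$.
\end{proof}

We turn to dimension $4$. Let $r=\sqrt{2+\sqrt5}$, so that $r^4=4r^2+1$ and $(r^2-1)^3=8r^2$.
Consider the sixteen vectors $D_{ab}v_l$, where $a,b\in\{\pm1\}$, $D_{ab}=\diag(1,a,b,ab)$, and
\begin{equation}\label{eq:sic4}
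v_0=\begin{pmatrix}r\\1\\1\\1\end{pmatrix},\quad
v_1=\begin{pmatrix}\ii\\r\\1\\-\ii\end{pmatrix},\quad
v_2=\begin{pmatrix}\ii\\\ii\\r\\-1\end{pmatrix},\quad
v_3=\begin{pmatrix}\ii\\1\\-\ii\\r\end{pmatrix}.
\end{equation}
Divided by their common norm, they form a SIC. These coordinates are due to Belovs
\cite{Belovs}; see \cite[Eq.~(2.2)]{Li}.

\begin{theorem}[{\cite[Theorem 1.1]{Li}}]\label{th:li}
Every SIC in $\CC^4$ can be transformed into the SIC defined by \eqref{eq:sic4} by a unitary
operator, a permutation of the vectors, and multiplication of each vector by a phase.
\end{theorem}

\begin{lemma}\label{lem:sic4}
Let $z\in\CC^4$ be orthogonal to $v_0$. Suppose that the function
$f(w)=\la v_0|w\ra^3\la w|z\ra$ agrees with a homogeneous quadratic polynomial on the sixteen
vectors $D_{ab}v_l$. Then $z=0$.
\end{lemma}

\begin{proof}
For a function $g$ on the sixteen vectors put $[g]_l=\frac14\sum_{a,b}a\,g(D_{ab}v_l)$. This is
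the coefficient of $a$ when $g(D_{ab}v_l)$ is expanded in $1,a,b,ab$. For a quadratic monomial
the row $([g]_0,[g]_1,[g]_2,[g]_3)$ is zero, with two exceptions:
\[
w_0w_1:\ (r,\ \ii r,\ -1,\ \ii),\qquad\qquad w_2w_3:\ (1,\ -\ii,\ -r,\ -\ii r).
\]
It follows that every homogeneous quadratic polynomial $g$ satisfies
\begin{equation}\label{eq:rel}
[g]_0-\ii\,[g]_1+r\,[g]_2+\ii r\,[g]_3=0 .
\end{equation}

We compute $[f]_l$, writing $z=(z_0,z_1,z_2,z_3)$. For $(a,b)\neq(1,1)$ we have
$\la v_0|D_{ab}v_0\ra=r^2-1$. Since $\la v_0|z\ra=0$, the equality
$f(D_{ab}v_0)=(r^2-1)^3\la D_{ab}v_0|z\ra$ holds for all $a,b$. Thus
\[
[f]_0=8r^2z_1 .
\]
For the other values of $l$ put $A=6r-2r^3$ and $B=6r^2-2$. If the signs $e_1,\dots,e_4$ satisfy
$e_1e_2=-e_3e_4$, then expanding the cube gives
\[
\big((e_1r+e_2)+\ii(e_3r+e_4)\big)^3=(e_1A+e_2B)-\ii(e_3A+e_4B).
\]
For $w=D_{ab}v_l$ we therefore have
\[
\begin{array}{c|c|c|c}
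l&\la v_0|w\ra&\la v_0|w\ra^3&\la w|z\ra\\ \hline
1&ar+b+\ii(r-ab)&aA+bB-\ii(A-abB)&-\ii z_0+arz_1+bz_2+\ii abz_3\\
2&br-ab+\ii(r+a)&bA-abB-\ii(A+aB)&-\ii z_0-\ii az_1+brz_2-abz_3\\
3&abr+a+\ii(r-b)&abA+aB-\ii(A-bB)&-\ii z_0+az_1+\ii bz_2+abrz_3
\end{array}
\]
Taking the coefficient of $a$ in the product of the last two columns gives
\begin{align*}
[f]_1&=-\ii\,(Az_0+Arz_1-Bz_2-Bz_3),\\
[f]_2&=-(Bz_0+Az_1+Brz_2+Az_3),\\
[f]_3&=-\ii\,(Bz_0+Az_1-Az_2-Brz_3).
\end{align*}
By assumption $f$ satisfies \eqref{eq:rel}, which now reads
\[
-Az_0+(8r^2-Ar)z_1+(B-Ar-Br^2)(z_2+z_3)=0 .
\]
Put $\Sigma=z_1+z_2+z_3$. Orthogonality to $v_0$ means that $z_0=-\Sigma/r$, so the last equation
becomes
\[
(2r^4+6)z_1-4(r^4-1)(z_2+z_3)=0 .
\]
Using $r^4=4r^2+1$, we obtain $(r^2+1)z_1=2r^2(z_2+z_3)$, that is,
\begin{equation}\label{eq:z1}
(3r^2+1)z_1=2r^2\,\Sigma .
\end{equation}

The unitary $C(w_0,w_1,w_2,w_3)=(w_0,w_3,w_1,w_2)$ normalizes the group $\{D_{ab}\}$, and
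\[
Cv_0=v_0,\qquad Cv_1=D_{-1,1}v_2,\qquad Cv_2=D_{-1,-1}v_3,\qquad Cv_3=v_1 .
\]
So $C$ permutes the sixteen vectors and fixes $v_0$. Hence $Cz$ and $C^2z$ also satisfy the
assumptions of the lemma, and \eqref{eq:z1} holds with $z_2$ and with $z_3$ in place of $z_1$.
Adding the three equations gives $(3r^2-1)\Sigma=0$. Thus $\Sigma=0$, and then $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:four}]
Suppose that there is no such $\epsilon$. Since $\ebr(\Phi_t)\ge16$, there is a sequence
$t_n\to\frac15$ with $0<t_n<\frac15$ and $\ebr(\Phi_{t_n})=16$. Theorem~\ref{th:yak} gives a MUF
for each $t_n$, and by compactness we may assume that the vectors $|x_i^{(n)}\ra$ converge. By
Proposition~\ref{prop:limit} the limit is a SIC for which, for every $k$, \eqref{eq:obstr} can be
satisfied with a nonzero $z\perp x_k$.

This property is preserved by unitary operators and by permutations. It is also preserved by
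changes of phase: multiplying $|x_j\ra$ by a phase $c$ multiplies both sides of the $j$-th
equation by $c^2$, and the phase of $|x_k\ra$ can be absorbed in $Q$. By Theorem~\ref{th:li}, the
SIC defined by \eqref{eq:sic4} has the property. Take for $|x_k\ra$ the normalization of $v_0$,
and absorb the common norm in $Q$. This contradicts Lemma~\ref{lem:sic4}.
\end{proof}

Theorem~\ref{th:li} is the only computer-assisted ingredient of this proof; \cite{Li} reports a
formalization of it in Lean~4. To exclude only the MUFs that are covariant under the
Weyl--Heisenberg group, it can be replaced by the earlier classification of covariant SICs in
$\CC^4$ \cite[Section 6]{ABBGGL}, since a limit of covariant frames is covariant.

\section{Conclusions}

The validity of the continuous Zauner conjecture depends on the dimension. It holds for $d=8$,
as it does for $d=2,3$, and it fails for $d=4$. A SIC exists in $\CC^4$, so Zauner's conjecture
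in a given dimension does not imply the PPPR conjecture in that dimension, an implication left
open in \cite{PPPR}. In dimension $4$, adding an arbitrarily small amount of depolarizing noise
to $\Phi_{1/5}$ increases its entanglement breaking rank.

Our compactness argument gives no explicit value of $\epsilon$, and we do not decide the full
conjecture for $d\notin\{2,3,4,8\}$. In each such dimension it would require a SIC that satisfies
\eqref{eq:obstr}, which for a given SIC is a system of linear equations in $z$ and $Q$. It would
be interesting to know whether any such SIC exists outside dimensions $2$, $3$ and $8$.

\begin{thebibliography}{99}

\bibitem{ABBGGL}
D.~M. Appleby, I. Bengtsson, S. Brierley, M. Grassl, D. Gross and J.-\AA. Larsson,
\emph{The monomial representations of the Clifford group},
Quantum Inf. Comput. \textbf{12} (2012), 404--431; arXiv:1102.1268.

\bibitem{ABFG}
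M. Appleby, I. Bengtsson, S. Flammia and D. Goyeneche,
\emph{Tight frames, Hadamard matrices and Zauner's conjecture},
J. Phys. A \textbf{52} (2019), 295301.

\bibitem{Belovs}
A. Belovs, \emph{Welch bounds and quantum state tomography},
Master's thesis, University of Waterloo, 2008.

\bibitem{GA}
M.~A. Graydon and D.~M. Appleby, \emph{Quantum conical designs}, arXiv:1507.05323.

\bibitem{Hoggar}
S.~G. Hoggar, \emph{Two quaternionic $4$-polytopes},
in: The Geometric Vein, Springer, New York, 1981, 219--230.

\bibitem{IKM}
J.~W. Iverson, E.~J. King and D.~G. Mixon,
\emph{A note on tight projective $2$-designs}, arXiv:2101.11756.

\bibitem{JW}
J. Jedwab and A. Wiebe,
\emph{A simple construction of complex equiangular lines}, arXiv:1408.2492.

\bibitem{Li}
X. Li, \emph{Uniqueness of the complex SIC in dimension four}, preprint, arXiv:2612.42474.

\bibitem{Paley}
R.~E.~A.~C. Paley, \emph{On orthogonal matrices},
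J. Math. and Phys. \textbf{12} (1933), 311--320.

\bibitem{PPPR}
S.~K. Pandey, V.~I. Paulsen, J. Prakash and M. Rahaman,
\emph{Entanglement breaking rank and the existence of SIC POVMs},
J. Math. Phys. \textbf{61} (2020), 042203; arXiv:1805.04583.

\bibitem{Renes}
J.~M. Renes, R. Blume-Kohout, A.~J. Scott and C.~M. Caves,
\emph{Symmetric informationally complete quantum measurements},
J. Math. Phys. \textbf{45} (2004), 2171--2180.

\bibitem{Yak}
D. Yakymenko, \emph{On the continuous Zauner conjecture}, arXiv:2112.05875.

\bibitem{YLQ}
M.-C. Yang, J.-L. Li and C.-F. Qiao,
\emph{The decompositions of Werner and isotropic states}, arXiv:2003.00694.

\bibitem{Zauner}
G. Zauner, \emph{Quantendesigns: Grundz\"uge einer nichtkommutativen Designtheorie},
Ph.D. thesis, University of Vienna, 1999.

\end{thebibliography}

\end{document}
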